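\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Narrow resonances from perturbations of quantum graphs: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite quantum graph with standard coupling and semiinfinite leads. A perturbation of the edge lengths turns an embedded eigenvalue into a group of resonance poles. We prove that the perturbations leaving one of them within $\eps$ of the real axis have measure $\mathcal{O}(\eps^{d/2}|\log\eps|^m)$, where $d$ is an explicit combinatorial invariant. This bound is attained, and the same law governs the density of narrow resonances. The exponent is the one conjectured by Gnutzmann, Schanz and Smilansky. The pure power law conjectured by Colin de Verdi\`ere and Truc is false in general; for graphs without leaves and multiple edges we determine exactly when it holds.
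\end{abstract}

\section{Introduction}

Quantum graphs are among the few scattering systems in which the influence of geometry on the lifetime of a state can be followed in detail. We refer to the monograph \cite{BK} and the survey \cite{BGn} for their general theory. A wave on such a graph can be confined by interference alone, for instance to a cycle whose edges have commensurate lengths. When the lengths are detuned, it starts to leak into the leads.

Exner and Lipovsk\'y \cite[Theorem~5.3]{EL} proved that no pole is lost in this process: an embedded eigenvalue of multiplicity $\mu$ gives rise to exactly $\mu$ nearby poles. Their theorem does not say how far from the real axis these poles move. For a simple eigenvalue and a one-parameter perturbation, the second-order term is given by the Fermi rule of Lee and Zworski \cite{LZ}, extended to general couplings in \cite{EL2}. This term may vanish, however, and one would like to know how many perturbations produce an exceptionally narrow resonance.

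The question has a global counterpart. For rationally independent lengths, let $\cN(\eps)$ be the mean number of resonances of width at most $\eps$ per unit interval of momentum. Gnutzmann, Schanz and Smilansky \cite{GSS} conjectured a power law for the intensity inside the graph, which corresponds to $\cN(\eps)$ being of order $\eps^{d/2}$ with
\begin{equation}\label{d}
 d=\min(\kappa,g-1).
\end{equation}
Here $g$ is the girth and $\kappa$ is the least number of boundary vertices of a compact subgraph containing a cycle. Colin de Verdi\`ere and Truc \cite{CT} proved a lower bound $\cN(\eps)\ge c\,\eps^{d(G)/2}$, with $d(G)$ defined as a codimension. They conjectured that $\cN(\eps)\sim A\eps^{d(G)/2}$, and named a matching upper bound as the main open question. We know of no earlier general upper bound by a positive power of $\eps$.

The aim of this paper is to settle these questions. Theorem~\ref{main} states that
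\[
 \cN(\eps)\sim A\,\eps^{d/2}|\log\eps|^{m}\qquad(\eps\to0)
\]
with an integer $m\ge0$. It also shows that the same expression is the optimal bound for the perturbation problem of \cite{EL}, whatever the multiplicity. Thus the exponent of \cite{GSS} is right, but the logarithm cannot be dropped: every $m$ occurs. For graphs without leaves and multiple edges, Theorem~\ref{pure} says that $m=0$ if and only if no subgraph realizing the minimum in (\ref{d}) contains another one. Like \cite{CT}, and unlike \cite{EL}, we treat the standard coupling only. We do not obtain a general formula for $m$ when it is positive.

After the preliminaries we construct families of embedded eigenvalues, which give the lower bounds. Two examples follow. The last section contains the upper bound. There we express the probability of a large interior intensity through integral operators attached to the vertices, and compose them in an order adapted to the wave.

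\section{Preliminaries}

\subsection{Graphs with leads and their traps}\label{traps}

Let $\Gamma$ be a connected graph with a set $\cL$ of $N\ge1$ finite edges of lengths $l=(l_e)$, and with a finite nonzero number of leads. The Hamiltonian acts as $-\dd^2/\dd x^2$. Vertices of degree one are called \emph{leaves} and carry the Dirichlet or Neumann condition; their edges are \emph{pendant}. At the other vertices functions are continuous and their outward derivatives sum to zero. Vertices of degree two can be erased, so we suppose that these \emph{inner} vertices have degree at least three, leads included. They form the set $\cV$. We write $n_v$ for the number of leads at $v$ and $\cV_0=\{v:n_v>0\}$.

Multiple edges are allowed. Loops, that is, edges with coinciding ends, are excluded unless stated otherwise, since they carry eigenvalues which no change of lengths removes.

For a set $T$ of edges, let $\cV(T)$ be the set of its inner vertices. The \emph{boundary} $\partial T$ consists of those which also belong to an edge or lead outside $T$. A nonempty $T\subset\cL$ is a \emph{trap} if no inner vertex belongs to exactly one edge of $T$. A \emph{circuit} is a cycle or a path joining two leaves. Every circuit is a trap, and every trap contains a circuit. We define $d$ by (\ref{d}), where
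\[
 \kappa=\min\{|\partial T|: T\text{ is a trap}\}
\]
and $g$ is the least number of vertices of a cycle ($g=\infty$ for a tree). A trap is \emph{extremal} if it has $d$ boundary vertices or is a cycle with $d+1$ vertices. Graphs without traps have a resonance-free strip \cite{CT}, so we assume that a trap exists. Then $1\le d<\infty$.

Deleting an edge which is alone in $T$ at an inner vertex does not increase $|\partial T|$. Hence every $T\subset\cL$ containing a circuit has $|\partial T|\ge\kappa$. In particular, for graphs without leaves $\kappa$ is the number introduced in \cite{GSS}.

We write $X\lesssim Y$ if $X\le cY$ with $c$ independent of the small parameters, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

\subsection{The resonance condition on the torus}

On an edge $e$ from $u$ to $v$ we use the Ansatz $f_u\cos kx+a_e\sin kx$. With $\theta_e=kl_e$, the outward derivatives divided by $k$ are $p_{ue}=a_e$ and $p_{ve}=f_u\sin\theta_e-a_e\cos\theta_e$. A Neumann leaf becomes a Dirichlet one if $\pi/2$ is added to the phase of its edge. We therefore put $f=0$ at all leaves and $\theta=kl+\theta^0$, where $\theta^0$ collects these shifts. Outgoing solutions are described by the \emph{edge} and \emph{vertex equations}
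\begin{equation}\label{sys}
 f_v=f_u\cos\theta_e+a_e\sin\theta_e\quad(e\in\cL),\qquad
 \sum_{e\in\cL,\,e\ni v}p_{ve}+in_vf_v=0\quad(v\in\cV).
\end{equation}
The determinant $F(\theta)$ of this system is a trigonometric polynomial. The nonzero resonances are the zeros $k=\sigma-i\tau$ of $F(kl+\theta^0)$, counted with multiplicity, cf.~\cite{EL,DP}. We call $\tau$ the \emph{width}.

If no $\sin\theta_e$ vanishes, then $p_{ve}=f_u\csc\theta_e-f_v\cot\theta_e$ at either end $v$ of $e=uv$. The system becomes $(M+i\Pi)f=0$, where $(Mf)_v=\sum_{e\in\cL}p_{ve}$ and $\Pi=\mathrm{diag}(n_v)$, and
\[
 F=\pm\det(M+i\Pi)\prod_{e\in\cL}\sin\theta_e .
\]
An edge contributes to $M$ a block with constant real eigenvectors and eigenvalues $\tan(\theta_e/2)$, $-\cot(\theta_e/2)$, or the entry $-\cot\theta_e$ if it is pendant. Hence $\im M>0$ and $F\neq0$ when all $\im\theta_e>0$. As $\theta_e\to i\infty$, the block tends to $i$ times the identity.

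Following \cite{BG,CT}, we let $\theta$ range over the torus $\mathbb{T}^N$ with its normalized measure. For a solution of (\ref{sys}) at $\theta-i\tau l$, Green's formula gives
\begin{equation}\label{green}
 \sum_v n_v|f_v|^2=\tau\,(1+\mathcal{O}(\tau))\sum_{e=uv} l_e\,(|f_u|^2+|a_e|^2).
\end{equation}
So the real algebraic set $W=\{\theta\in\mathbb{T}^N:F(\theta)=0\}$ describes the embedded eigenvalues. The support of a corresponding solution is a trap. Conversely, $\theta\in W$ whenever the phases vanish on a circuit.

\begin{lemma}\label{generic}
Allow loops in $\Gamma$. Every hypersurface in $W$ lies in the union of the sets $\{\theta_e=0\}$, $e$ a loop. Without loops, $\dim W\le N-2$.
\end{lemma}
\begin{proof}
Berkolaiko and Liu \cite[Theorem~3.6]{BL} proved the following for a compact connected graph with standard coupling, other than a circle. For a residual set of lengths, each eigenfunction is either nonzero at all vertices or supported on a loop. Apply this to $\Gamma$ with the leads cut to finite edges and Neumann conditions at all leaves. A hypersurface in $W$ has a lift to $(0,\infty)^N$ which is somewhere transversal to the rays. An open set of lengths then admits an eigenfunction vanishing on $\cV_0$. This is possible only if $\theta_e=0$ on a loop.
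\end{proof}

\subsection{Narrow resonances and the interior intensity}

Let $n_\eps(\theta)$ count the zeros of $z\mapsto F(\theta+zl)$ with $0\le\mathrm{Re}\,z<1$ and width at most $\eps$, and put
\[
 \cN(\eps)=\int_{\mathbb{T}^N}n_\eps(\theta)\,\dd\theta .
\]
For $\eps\le1$ the integrand is bounded and subanalytic, hence Riemann integrable. By Weyl's equidistribution theorem, for rationally independent lengths
\[
 \cN(\eps)=\lim_{K\to\infty}K^{-1}\,\#\{\text{resonances }\sigma-i\tau:\ 0<\sigma\le K,\ \tau\le\eps\}.
\]

For real $\theta$ the \emph{amplitude} $r_e=(|f_v|^2+|p_{ve}|^2)^{1/2}$ is the same at both ends of $e$, and $r_e^2=\langle f,\partial_{\theta_e}Mf\rangle$. Put $\|f\|^2=\sum_{e\in\cL}r_e^2$, $G=(M+i\Pi)^{-1}$ and
\[
 Q(\theta)=\sum_v n_v\|G\delta_v\|^2 ,
\]
where $\delta_v$ are the coordinate vectors. Up to a constant factor, $Q$ is the intensity on the finite edges produced by a unit incoming wave, summed over the leads. Since $\im G=-G\Pi G^*$, the contribution of $e$ to $Q$ equals $-\im(\partial_{\theta_e}F/F)$. Together with Cramer's rule for (\ref{sys}) this gives
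\begin{equation}\label{QF}
 Q\lesssim|F|^{-1},\qquad \|G\|\lesssim|F|^{-1}.
\end{equation}
The functions $F(\theta+zl)$ form a compact family of nonzero entire functions. They have boundedly many zeros $z_j=\sigma_j-i\tau_j$ in any disc of fixed radius with a real centre. Factoring these out, we get for real $k$, locally uniformly in $l$,
\begin{equation}\label{BW}
 1+Q(\theta+kl)\asymp1+\sum_{|z_j-k|\le1}\frac{\tau_j}{(k-\sigma_j)^2+\tau_j^2}\,.
\end{equation}

We shall use the theorem of Comte, Lion and Rolin \cite{CLR}: the volume of the fibres of a bounded globally subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. By Puiseux expansion, such a function of $\eps$ either vanishes for small $\eps>0$ or is asymptotic to $A\eps^\alpha|\log\eps|^m$ with $A\neq0$, $\alpha\in\mathbb{Q}$ and $m\in\mathbb{N}_0$.

\begin{lemma}\label{form}
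We have $\cN(\eps)\sim A\eps^\alpha|\log\eps|^m$ with $A>0$ and $0<2\alpha\le N-1-\dim W$. Moreover $|\{Q\ge1/\eps\}|\asymp\eps\,\cN(\eps)$, so $\alpha$ and $m$ do not depend on $l$.
\end{lemma}
\begin{proof}
For the lower bound we adapt an argument of \cite{CT} to multiple zeros. Take a submanifold $Y\subset W$ of maximal dimension on which the zero $z=0$ has constant multiplicity. Near a point of $Y$, the sum $\tau(\theta)$ of the widths of the small zeros is real analytic and nonnegative. It vanishes on $Y+(-c,c)l$, which has dimension $\dim W+1$, so it is at most quadratic in the distance from this set. Hence
\begin{equation}\label{low}
 \cN(\eps)\gtrsim|\{\theta:\tau(\theta)\le\eps\}|\gtrsim\eps^{(N-1-\dim W)/2}.
\end{equation}
The asymptotic form follows from \cite{CLR}, and $\alpha>0$ because $\cN(0+)=\cN(0)=0$ by Lemma~\ref{generic}.

By (\ref{BW}), $Q(\theta+kl)\ge1/\eps$ requires a zero within $c_1\eps$ of $k$. Conversely, for small $c_2$, a zero of width between $c_2\eps/2$ and $c_2\eps$ forces $Q\ge1/\eps$ on an interval of length $c_2\eps$. These intervals have bounded overlap. Integrating over $k\in[0,1]$ and $\theta$ we get
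\[
 \eps\,[\cN(c_2\eps)-\cN(c_2\eps/2)]\lesssim|\{Q\ge1/\eps\}|\lesssim\eps\,\cN(c_1\eps),
\]
and both bounds are of order $\eps\,\cN(\eps)$.
\end{proof}

\section{Embedded eigenvalues supported by traps}

\subsection{A general result}

Let $C$ be a circuit with consecutively oriented edges $e_1,\dots,e_q$. If the phases vanish on $C$, which we write as $\theta_C=0$, then (\ref{sys}) has the solution with $f=0$, $a=1$ on $C$ and $a=0$ elsewhere. We call such a point $\theta$ \emph{regular} if this solution is unique up to a factor.

Let $U$ be the space of vectors $f$ which are constant on $C$ if $C$ is a cycle, and zero on $C$ if it is a path. At $\theta_C=0$ any solution has $f\in U$. It is annihilated by the compression of $M'+i\Pi$ to $U$, where $M'$ is formed from the edges outside $C$. As their phases tend to $i\infty$, the matrix $M'+i\Pi$ tends to $i$ times a positive one. By analyticity, the regular points are dense in $\{\theta_C=0\}$.

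\begin{theorem}\label{family}
Let $T$ be an extremal trap and $C\subset T$ a circuit. For phases on $T\setminus C$ in an open dense set, every regular point lies on an analytic manifold $Y\subset W$ of dimension $N-1-d$. This manifold is locally defined by conditions on the phases of $T$ only, and along it the solution is supported in $T$. Consequently $\alpha\le d/2$.
\end{theorem}
\begin{proof}
If $T$ is a cycle with $d+1$ vertices, take $Y=\{\theta_C=0\}$, as in \cite{CT}. Suppose now that $|\partial T|=d=\kappa<g$. Consider the real system formed by the edge equations on $T$, the equations $\sum_{e\in T}p_{ve}=0$ for $v\in\cV(T)$, and $f_v=0$ for $v\in\partial T$. The unknowns are $\theta$, $a$ and $f$ on $T$, with $a_{e_1}=1$. Its solutions, extended by zero, solve (\ref{sys}). We claim that its differential is onto. The solutions then form a manifold of dimension $|T|-1-d$, which projects immersively to the phases by regularity. This gives $Y$.

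Eliminate $a_e$ for $e\notin C$, and let $M_T'$ be the matrix formed from $T\setminus C$. Consider a linear dependence between the linearized equations, with coefficients $w_v$ at the vertex equations. Variation of $\theta_C$ shows that the edge equations of $C$ do not occur in it. Variation of $a_{e_2},\dots,a_{e_q}$ gives $w\in U$, and variation of $f$ gives $(M_T'w)_v=0$ for $v\notin\partial T$. We must show that this implies $w=0$ for generic phases. It is enough to do so in one complex limit.

There are $d$ disjoint paths in $T$ from $\cV(C)$ to $\partial T$. Otherwise Menger's theorem \cite{Di} yields a separating set $X$ with $|X|<d$. Add to $C$ all edges at the vertices reachable in $T$ from $\cV(C)\setminus X$ without meeting $X$. The resulting set has its boundary in $X$, contrary to Sec.~\ref{traps}. We may suppose that each path meets $C$ only in its first vertex. Every vertex of $\partial T$ is the end of one of them.

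Send the phases of all edges of $T\setminus C$ outside these paths to $i\infty$. At a vertex on none of the paths the equation becomes $w_v=0$. If $C$ is a cycle, it contains such a vertex because $q>d$. So $w=0$ on $C$ in either case. The equations along each path now give $w=0$ at its vertices, one after another.
\end{proof}

\subsection{Nested traps}

\begin{theorem}\label{nested}
Suppose that $\Gamma$ has no leaves and no multiple edges. If one extremal trap is properly contained in another, then $\eps^{-d/2}\cN(\eps)\to\infty$ as $\eps\to0$.
\end{theorem}
\begin{proof}
Let $T\subsetneq T'$ be the traps. Then $T'$ is not a cycle, so $|\partial T'|=d$. Let $C$ be a shortest cycle in $T$ and put $R=T'\setminus T$. By a \emph{dark wave} we mean a nonzero real solution of the edge equations on $R$ which vanishes on $\partial T'$ and satisfies $\sum_{e\in R}p_{ve}=0$ at the vertices outside $T$. If $|\partial T|=d+1$, we also require $\sum_{v\in\partial T}\sum_{e\in R}p_{ve}=0$. In both cases this is a square linear system. Its determinant $D$ is a real trigonometric polynomial in the phases of $R$.

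We first find a hypersurface $Z$, defined by these phases, on which a dark wave exists. Suppose that an edge $e\notin T$ joins two vertices of $T$. Then $T$ is not a shortest cycle, so we can replace $T'$ by $T\cup\{e\}$ and take $Z=\{\theta_e=\pi\}$.

If there is no such edge, $C$ has no chords and $T'$ has a vertex $x$ outside $T$. After elimination of the $a_e$, the function $D/\prod_R\sin\theta_e$ is a determinant of degree at most two in each pair $(\csc\theta_e,\cot\theta_e)$. By parity, and since $\cos\theta_e$ has mean zero, the mean of $D$ is the coefficient of $\prod_R\csc\theta_e$ in this determinant. For $e\ni x$, the factor $\csc\theta_e$ must come from the row or the column of $x$. But $x$ has at least three edges in $R$ if $x\notin\partial T'$, and it has at least two edges and no column if $x\in\partial T'$. So $D$ has mean zero. It therefore changes sign or vanishes identically, and its zero set contains a hypersurface $Z$.

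A point with $\theta_C=0$ is regular unless it belongs to the set $W$ of the graph obtained by contracting $C$. By Lemma~\ref{generic}, in both cases we can choose a regular point $\theta^*\in Z$ to which Theorem~\ref{family} applies for $T$. The sum of the edge equations of $C$ is a left null vector at $\theta^*$. Applied to the solution, its derivative in the direction $l$ is $\pm\sum_Cl_e\ne0$. Hence $F(\theta+zl)$ has a simple small zero $z(\theta)$ for $\theta$ near $\theta^*$. This zero, its width $\tau(\theta)$ and the solution normalized by $a_{e_1}=1$ are analytic in $\theta$. The width vanishes on the manifold $\tilde Y=Y+(-c,c)l$ of codimension $d$.

At a point of $Y\cap Z$ we construct a solution $(\dot\theta,\dot f,\dot a)$ of the linearization of (\ref{sys}) with real $\dot\theta$. Let $(\dot f,\dot a)$ be the dark wave on $R$ and zero outside $T'$. On $T$ we have to match prescribed values and fluxes at $\partial T$. If $|\partial T|=d$, this is possible by the surjectivity proved in Theorem~\ref{family}. If $T=C$, put $\dot\theta_e=\dot f_v-\dot f_u$ on each edge $e=uv$ of $C$; the equations for $\dot a$ are solvable since the total flux is zero.

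In this direction $\dot z=0$ and $\dot f=0$ on $\cV_0$, so $\tau$ vanishes to fourth order by (\ref{green}). The vector $\dot\theta$ is not tangent to $\tilde Y$, because along $\tilde Y$ the solution stays zero on $R$. Thus the determinant $\Delta\ge0$ of the normal Hessian of $\tau$ vanishes on a hypersurface of $\tilde Y$, necessarily to second order at least. By the first inequality in (\ref{low}) and Fatou's lemma,
\[
 \liminf_{\eps\to0}\eps^{-d/2}\cN(\eps)\gtrsim\int_{\tilde Y}\Delta^{-1/2}=\infty .\qedhere
\]
\end{proof}

\section{Examples}

Both examples have a single lead, attached at a vertex $s$. In this situation let $f\ne0$ be real with $(Mf)_v=0$ for $v\ne s$, and define a phase $\omega$ modulo $\pi$ by $(Mf)_s=-f_s\cot\omega$. Then $G\delta_s=f/((Mf)_s+if_s)$, and
\begin{equation}\label{one}
 Q=\frac{\|f\|^2}{f_s^2+(Mf)_s^2}=\sum_{e}\frac{\partial\omega}{\partial\theta_e}\,,\qquad Q\gtrsim1 .
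\end{equation}
Seen from $s$, the compact part acts as a single pendant edge of phase $\omega$.

\subsection{A comb}\label{comb}

Take a path $v_0v_1\dots v_n$ with edges $e_j=v_{j-1}v_j$. Attach a pendant edge to each of $v_1,\dots,v_n$ and the lead to $v_n$. Here $d=1$. Let $x_j$ and $y_j$ be the ratios $p/f$ at $v_j$ along $e_j$ and along the added pendant edge. As functions on the torus they are independent standard Cauchy variables. Indeed, $-x_j$ is the cotangent of $\theta_{e_j}$ shifted by a function of the preceding phases. By (\ref{one}),
\[
 Q=\sum_{j=1}^n(X_j+X_j')X_{j+1}\cdots X_n,\qquad
 X_j=\frac{1+x_j^2}{1+(x_j+y_j)^2},\quad X_j'=\frac{1+y_j^2}{1+(x_j+y_j)^2}.
\]
For large $t$, the substitution $u=x_j+y_j$ gives
\[
 |\{X_j>t\}|\asymp\int_{\mathbb{R}}\dd u\int_{x^2>t(1+u^2)}x^{-4}\,\dd x\asymp t^{-3/2}.
\]
By induction, a product of $n$ independent variables with this tail has tail $\asymp t^{-3/2}(\log t)^{n-1}$. Lemma~\ref{form} yields
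\[
 \cN(\eps)\sim A\,\eps^{1/2}|\log\eps|^{n-1}.
\]
So the pure power law of \cite[Conjecture~1.1]{CT} fails already for a tree with four finite edges, and every power of the logarithm occurs.

\subsection{Parallel edges}\label{parallel}

The second example will be needed in the general proof, and so will the following estimate.

\begin{lemma}\label{sums}
Let $p_1,\dots,p_n$ have fixed signs and range over the box $P_j\le|p_j|\le2P_j$. Suppose that $n\ge3$ or $P_{\min}\le P_{\max}/4$. Uniformly in $P_j$, $c_1$ and $c_2$, the fraction of the box on which
\[
 \Big|\sum p_j-c_1\Big|\le\beta_1P_{\max},\qquad\Big|\sum p_j^{-1}-c_2\Big|\le\beta_2/P_{\min}
\]
is $\lesssim\beta_1\beta_2\log(2+1/\beta_2)$.
\end{lemma}
\begin{proof}
Let $P_1=P_{\max}$ and $P_2=P_{\min}$. Using $\sum p_j$ as a variable in place of $p_1$ gives the factor $\beta_1$. Keep this sum fixed. If $P_2\le P_1/4$, the derivative of $\sum p_j^{-1}$ in $p_2$ has modulus $p_2^{-2}-p_1^{-2}\gtrsim P_2^{-2}$, which gives the factor $\beta_2$.

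Otherwise rescale so that all $P_j\asymp1$, and fix $p_4,\dots,p_n$. On a plane $p_1+p_2+p_3=\mathrm{const}$, the critical points of $p_1^{-1}+p_2^{-1}+p_3^{-1}$ satisfy $|p_1|=|p_2|=|p_3|$. The Hessian determinant there is $4(p_1^3+p_2^3+p_3^3)(p_1p_2p_3)^{-3}\ne0$. By compactness and the Morse lemma with a parameter, it remains to consider the functions $x$ and $\pm x^2\pm y^2$ on a disc. For them the bound is elementary.
\end{proof}

Let $\Gamma$ consist of $n\ge3$ edges between $s$ and $v$, with the lead at $s$. We claim that
\begin{equation}\label{mand}
 |\{Q\ge\delta^{-2}\}|\lesssim\delta^3|\log\delta|^{n+1}.
\end{equation}
Put $t_e=\tan(\theta_e/2)$ and $\Sigma_\pm=\sum t_e^{\pm1}$. We can take $f_s=\Sigma_--\Sigma_+$ and $f_v=\Sigma_-+\Sigma_+$, so that
\[
 Q=\frac{\Sigma_-^2\sum(1+t_e^2)+\Sigma_+^2\sum(1+t_e^{-2})}{(\Sigma_--\Sigma_+)^2+4\Sigma_+^2\Sigma_-^2}\,.
\]
By the symmetry $t\mapsto1/t$ we may suppose that the first term of the numerator is the larger one. We may also suppose that $\delta^3\le|t_e|\le\delta^{-3}$, which leaves $\mathcal{O}(|\log\delta|^n)$ dyadic boxes. A box with extreme scales $t_{\min},t_{\max}$ has torus measure $w\asymp\prod\min(|t_e|,|t_e|^{-1})$. On it, $Q\ge\delta^{-2}$ implies
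\[
 |\Sigma_+|\le\xi,\qquad|1-\Sigma_+/\Sigma_-|\le\xi,\qquad\xi=c\,\delta(1+t_{\max}).
\]
If $t_{\max}\ge1$, the first inequality forces two variables to be of order $t_{\max}$, so $w\lesssim t_{\max}^{-2}\min(1,t_{\min}^{-1})$. In all cases, therefore, $w\,t_{\min}/t_{\max}\lesssim(1+t_{\max})^{-3}$.

If $\xi\ge1/2$, then $t_{\max}\gtrsim1/\delta$, and the first inequality alone leaves measure $\lesssim w\xi/t_{\max}\lesssim\delta^3$. If $\xi<1/2$, then $|\Sigma_-|\le2\xi$. The dilation $t\mapsto\lambda t$ multiplies $\Sigma_+/\Sigma_-$ by $\lambda^2$. Averaging over $\lambda\in[1,2]$, we can replace the second inequality by a factor $\mathcal{O}(\xi)$, keeping the conditions $|\Sigma_\pm|\le2\xi$ on the enlarged box. Lemma~\ref{sums} then leaves measure
\[
 \lesssim w\,\xi\cdot(\xi/t_{\max})\cdot\xi t_{\min}|\log\delta|\lesssim\delta^3|\log\delta| .
\]
This proves (\ref{mand}).

\section{The general case}

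We now estimate $|\{Q\ge\delta^{-2}\}|$ for an arbitrary graph. We write $X\lessapprox Y$ if $X\le|\log\delta|^cY$ for some constant $c$ and all small $\delta$, and $X\approx Y$ if this holds in both directions.

\subsection{Reduction to vertex operators}

Let $\eta=\delta^b$ with a large constant $b$. To each lead $e$ at $v$ we assign a real variable $p_{ve}$ and put $r_e=(f_v^2+p_{ve}^2)^{1/2}$. From now on the edges at $v$ include the leads, and $K_v=\sum_{e\ni v}p_{ve}$. A \emph{cell} is given by the signs of all $f_v$ and $p_{ve}$, and by conditions
\[
 r_e\in[\rho_e,2\rho_e),\quad|f_v|\in[\varphi_v,2\varphi_v),\quad|p_{ve}|\in[P_{ve},2P_{ve}),\quad
 P_v^{\min}\Big|\sum_{e\ni v}p_{ve}^{-1}\Big|\in[\beta_v,2\beta_v),
\]
where all parameters are powers of two. Superscripts min and max refer to the edges at $v$. For a given cell we define a function of the amplitudes at $v$, and a number, by
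\[
 \Phi_v(r)=\frac1\eta\int\prod_{e\ni v}\frac{r_e}{|p_{ve}|}\,\dd f_v,\qquad
 I=\int\prod_{v\in\cV}\Phi_v(r)\prod_e\frac{\dd r_e}{r_e}\,.
\]
Here $p_{ve}=\pm(r_e^2-f_v^2)^{1/2}$, and the first integral runs over those $f_v$ for which $|K_v|\le\eta$ and the conditions of the cell at $v$ hold. We consider only cells with $I>0$.

\begin{lemma}\label{cells}
We have $|\{Q\ge\delta^{-2}\}|\lesssim\delta^{d+3}+\delta^2\sum I$. The sum runs over cells whose parameters lie between two fixed powers of $\delta$, and for which $\rho_e\le4$ on the leads and $\max\rho_e\gtrsim1/\delta$. The number of these cells is $\lessapprox1$.
\end{lemma}
\begin{proof}
We use twice the fact that the sublevel sets of a nonzero polynomial, algebraic or trigonometric, are polynomially small on a bounded domain. First we discard the phases with $|F|\le\eta^{1/2}$ or with some $|\sin\theta_e|\le\eta$. For large $b$ their measure is $\mathcal{O}(\delta^{d+3})$. Let $\mathcal{E}$ be the rest of $\{Q\ge\delta^{-2}\}$. By (\ref{QF}), on $\mathcal{E}$ we have $|F|\lesssim\delta^2$ and $\|G\|\le1/\eta$.

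Let $\Lambda$ be diagonal with entries $1$ on $\cV_0$ and $1/\eta$ elsewhere, and put $L=\Lambda(M+i\Pi)=\Lambda M+i\Pi$. For complex $f$ we have $|f|\le|Lf|/\eta$, and so
\[
 |f_{\cV_0}|^2\le\im\langle f,\Lambda^{-1}Lf\rangle\le(|f_{\cV_0}|+\eta|f|)\,|Lf|\le(|f_{\cV_0}|+|Lf|)\,|Lf| .
\]
Thus $|f_{\cV_0}|\le2|Lf|$, and the real matrix $S=M\Lambda^2M+\Pi^2$ satisfies $S\lesssim L^*L$. The real ellipsoid $\langle f,Sf\rangle\le1$ therefore has volume
\[
 \gtrsim|\det L|^{-1}\gtrsim\delta^{-2}\,\eta^{|\cV\setminus\cV_0|}\prod_{e\in\cL}|\sin\theta_e| .
\]
For $v\in\cV_0$ we have $LG\delta_v=\delta_v$, so the ellipsoid contains fixed multiples of the real and imaginary parts of $G\delta_v$. Hence one of the linear functionals $f_v$, $p_{ve}$ reaches values $\gtrsim1/\delta$ on it. It follows that $\max r_e\gtrsim1/\delta$ on half of its volume.

On the ellipsoid, $|f|\le1/\eta$, $|K_v|\le\eta$ for $v\notin\cV_0$, and $|f_v|,|(Mf)_v|\le1$ for $v\in\cV_0$. At each $v\in\cV_0$, the lead variables with $r_e\le4$ and $|K_v|\le\eta$ have measure $\gtrsim\eta$. Consequently $|\mathcal{E}|\lesssim\delta^2\nu(\Omega)$, where
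\[
 \dd\nu=\eta^{-|\cV|}\,\dd f\prod_{e\in\cL}\frac{\dd\theta_e}{|\sin\theta_e|}\prod_{\text{leads}}\dd p_{ve}
\]
and $\Omega$ is given by $\theta\in\mathcal{E}$, $|f|\le1/\eta$, all $|K_v|\le\eta$, $r_e\le4$ on the leads, and $\max r_e\gtrsim1/\delta$.

The density of $\nu$ and the size of $\Omega$ are bounded by powers of $1/\eta$. Each of $f_v$, $p_{ve}$ and $\sum_ep_{ve}^{-1}$ is a nonzero rational function of $e^{i\theta}$, $f$ and the lead variables. So for large $b'$, the part of $\Omega$ where one of them is smaller than $\eta^{b'}$ in modulus has $\nu$-measure $\mathcal{O}(\delta^{d+1})$. The rest is covered by the stated cells.

Finally, for fixed $f$ and $e=uv$ we have $\partial p_{ve}/\partial\theta_e=p_{ue}/\sin\theta_e$. Hence
\[
 \frac{\dd\theta_e}{|\sin\theta_e|}=\frac{r_e}{|p_{ue}|}\,\frac{r_e}{|p_{ve}|}\,\frac{\dd r_e}{r_e}\,,
\]
where the factor belonging to a leaf equals one. The phase is determined by $f$, $r_e$ and the signs of $p_{ue},p_{ve}$. On a lead, $\dd p_{ve}\le4\,(r_e/|p_{ve}|)\,\dd r_e/r_e$. So each cell contributes $\lesssim I$ to $\nu(\Omega)$.
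\end{proof}

If the edges at $v$ are divided into incoming and outgoing ones, $\Phi_v$ is the kernel of an operator between the corresponding spaces $L^2(\prod\dd r_e/r_e)$. Let $\rho_v^{\rm in}$ and $\rho_v^{\rm out}$ be the largest $\rho_e$ on the two sides. For an empty side we set this quantity equal to $\rho_v^{\min}$. Note that $\varphi_v\le2\rho_v^{\min}$.

\begin{lemma}\label{vertex}
{\rm(a)} $\|\Phi_v\|_{L^2}^2\lesssim(\rho_v^{\min}/\rho_v^{\max})\log(2+1/\beta_v)$.

{\rm(b)} If both sides are nonempty, the operator norm satisfies
\[
 \|\Phi_v\|^2\lesssim\frac{\varphi_v\min(\varphi_v,P_v^{\min})}{\rho_v^{\rm in}\rho_v^{\rm out}}\,.
\]

{\rm(c)} If $e_0$ is a pendant edge at $v$, then $\int\Phi_v\,\dd r_{e_0}/r_{e_0}$ is bounded by a constant times an average of products $\prod_{e\ne e_0}\chi_e(r_e)$ with $\|\chi_e\|_{L^2}\le1$.
\end{lemma}
\begin{proof}
We drop the index $v$ and put $\varpi=\prod P_e/\rho_e$. For fixed $f$ we have $\dd r_e/|p_e|=\dd p_e/r_e$.

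(a) For fixed $r$, the admissible $f$ form a bounded number of intervals, since the conditions are semialgebraic of bounded complexity. On them $|\partial K/\partial f|=|f\sum p_e^{-1}|\ge\varphi\beta/P^{\min}$. So $\sup\Phi\lesssim P^{\min}/(\varphi\beta\varpi)$. By Lemma~\ref{sums},
\[
 \|\Phi\|_{L^1}=\frac1\eta\int\dd f\prod\frac{\dd p_e}{r_e}\lesssim\frac{\varphi\,\varpi\,\beta\log(2+1/\beta)}{P^{\max}}\,.
\]
Multiply the two bounds. It remains to note that $P^{\min}/P^{\max}\lesssim\rho^{\min}/\rho^{\max}$. This is trivial if $\rho^{\max}\le4\rho^{\min}$, and otherwise $P^{\max}\asymp\rho^{\max}$.

(b) We use the Schur test. Mark the quantities of the two sides by the subscripts in and out. For fixed incoming amplitudes, $f$ is confined to a set of length $\lesssim h_{\rm in}=\min(\varphi,(P^{\min}_{\rm in})^2/\varphi)$. The condition $|K|\le\eta$ confines the largest outgoing $p_e$ to an interval of length $2\eta$. Hence
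\begin{equation}\label{schur}
 \int\Phi\prod_{\rm out}\frac{\dd r_e}{r_e}\lesssim\frac{\varpi_{\rm out}}{\varpi_{\rm in}}\,\frac{h_{\rm in}}{P^{\max}_{\rm out}}\,.
\end{equation}
Together with the symmetric bound this gives $\|\Phi\|^2\lesssim(h_{\rm in}/P_{\rm in}^{\max})(h_{\rm out}/P_{\rm out}^{\max})$. Since $\rho^{\rm in}\asymp\max(\varphi,P^{\max}_{\rm in})$, the first factor is $\lesssim\min(\varphi,P^{\min}_{\rm in})/\rho^{\rm in}$, and similarly for the second.

(c) Integration over $p_{e_0}$ gives the bound $2\rho_{e_0}^{-1}\int\prod_{e\ne e_0}\chi_e\,\dd f$. Here $\chi_e$ is $r_e/|p_e|$ restricted to $|p_e|\in[P_e,2P_e)$, so $\|\chi_e\|^2=\log2$. The range of $f$ has length $\varphi\le2\rho_{e_0}$.
\end{proof}

An \emph{ordering} assigns distinct heights to all vertices, including the leaves and a fictitious far end of each lead, and orients the edges upwards. For any set $T$ of edges, call $v\in\partial T$ \emph{passing} if it has both an incoming and an outgoing edge in $T$. Let $\gamma(T)$ be the number of boundary vertices, those which are not passing being counted with weight $1/2$. Put $T_t=\{e:\rho_e>t\}$.

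Taking the vertices by increasing height, we can write $I$ as a matrix element of a product of the operators $\Phi_v\otimes\mathrm{id}$. The two vectors are products of functions of bounded norm, one for each pendant edge or lead. By Lemma~\ref{vertex}(a,b), the norm of each operator is $\lesssim\rho_v^{\min}(\rho_v^{\rm in}\rho_v^{\rm out})^{-1/2}\log(2+1/\beta_v)$. Now $v$ lies in $\partial T_t$ and has an incoming edge in $T_t$ exactly when $\rho_v^{\min}\le t<\rho_v^{\rm in}$, and likewise for outgoing edges. So for every ordering
\begin{equation}\label{net}
 I\lesssim\exp\Big(-\int_0^\infty\gamma(T_t)\,\frac{\dd t}{t}\Big)\prod_v\log(2+1/\beta_v).
\end{equation}
By Lemma~\ref{vertex}(c), before using (\ref{net}) we may also \emph{split} a vertex carrying a pendant edge. This means that we delete both and end the other edges of that vertex at new leaves.

\subsection{Choice of the ordering}

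The next construction is a variant of the ear decomposition of a graph \cite{Di}, carried out along a whole chain of subgraphs.

\begin{lemma}\label{order}
Let $T^1\subset\dots\subset T^J$ be connected traps, and let $d\ge1$ be any integer with $d<g$ and $d\le|\partial T^j|$ for all $j$. Assume that
\begin{itemize}
\item[$(*)$] if $\partial T^j$ has $d$ elements and consists of all but one of the vertices of a cycle $C\subset T^j$, then an edge of $T^j$ joins $\partial T^j$ to a vertex outside $C$.
\end{itemize}
Then there is an ordering with $\gamma(T^j)\ge d$ for all $j$.

Suppose in addition that $g\ge3$ and that no $T^j$ with $|\partial T^j|=d$ contains a cycle with $d+1$ vertices. Then $\gamma(T^j)=d$ only if $|\partial T^j|=d$, or if $T^1$ is a cycle with $d+1$ vertices and $\partial T^j=\cV(T^1)$.
\end{lemma}
\begin{proof}
The \emph{exit time} of a vertex is the first $j$ for which it belongs to $T^j$ but not to $\partial T^j$, or $\infty$ if there is none. After that time it never returns to the boundary. We build an ordered connected subgraph $\mathcal{K}$, starting from a vertex $o$ of $T^1$ (possibly a leaf) with the least exit time.

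Let $j$ be the first index with $T^j\not\subset\mathcal{K}$. Walk from $\mathcal{K}$ along unused edges of $T^j$ until reaching a leaf, a vertex of $\mathcal{K}$, or a vertex already visited. This is possible since $T^j$ is a connected trap. If the walk is a path with distinct ends, give its new vertices heights which make it monotone, and add it to $\mathcal{K}$.

Otherwise the walk is a path, possibly trivial, to a vertex $v$, followed by a cycle $C$ through $v$. The set $S=\cV(C)\setminus\{v\}$ consists of at least $g-1\ge d$ new vertices. There are two kinds of steps.

\emph{Exceptional step:} $|S|=d$ and $S=\partial T^i$ for some $i\ge j$. Take the least such $i$. By $(*)$ there is an edge $sx$ of $T^i$ with $s\in S$ and $x$ outside $C$. Give arbitrary heights to the vertices of $T^i$ outside $S$ which have none yet. Then place $S$ so that both paths from $v$ along $C$ to $s$ and on to $x$ are monotone. Put $\mathcal{K}=T^i$. All of $\partial T^i$ is passing, and the other vertices of $T^i$ have left the boundary for good. For the skipped indices $j\le j'<i$ we have $S\subsetneq\partial T^{j'}$, and $S\setminus\{s\}$ is passing. So $\gamma(T^{j'})\ge(d-\frac12)+\frac12=d$.

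\emph{Ordinary step:} in all other cases, choose $s\in S$ with the least exit time and call it an \emph{apex}. Let the heights increase along the path to $v$ and along both arcs from $v$ to $s$. Add the walk to $\mathcal{K}$.

When $\mathcal{K}=T^J$, place the remaining vertices arbitrarily. Consider an index $j$ which was not skipped. The only vertices of $\partial T^j$ which can fail to be passing are $o$ and the apexes. If an apex lies in $\partial T^j$, so does its whole set $S$. As the step was ordinary, $|S|>d$ or $\partial T^j\ne S$, and so $\gamma(T^j)\ge d$. If $o\in\partial T^j$, then all vertices of $T^1$ lie in $\partial T^j$. In that case $T^1$ has no leaves, so it contains a cycle and $|\partial T^j|\ge d+1$. Hence $\gamma(T^j)\ge d$ also when no apex lies in $\partial T^j$.

Under the additional assumption all steps are ordinary. Suppose that $\gamma(T^j)=d<|\partial T^j|$. Then at least two boundary vertices are not passing. Two apexes would give $\gamma(T^j)\ge2(g-\frac32)\ge g>d$. So they are $o$ and one apex, and $|\partial T^j|=d+1$. Since $\partial T^j$ contains all vertices of $T^1$, the trap $T^1$ is a cycle with vertex set $\partial T^j$.
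\end{proof}

\subsection{The law of narrow resonances}

\begin{theorem}\label{main}
Let $\Gamma$ be as in Sec.~\ref{traps} and $d=\min(\kappa,g-1)$. There is an integer $m\ge0$, independent of the lengths, with the following properties.
\begin{itemize}
\item[\rm(i)] For every $l$ there is $A>0$ such that $\cN(\eps)\sim A\,\eps^{d/2}|\log\eps|^m$ as $\eps\to0$. Moreover $|\{Q\ge x\}|\asymp x^{-1-d/2}(\log x)^m$ as $x\to\infty$.
\item[\rm(ii)] $\dim W=N-1-d$.
\item[\rm(iii)] Let $k_0^2$, $k_0>0$, be an embedded eigenvalue of any multiplicity for the lengths $l^0$, and let $B$ be a small ball centred at $l^0$. Let $B_\eps$ be the set of $l\in B$ for which one of the poles arising from $k_0$ has width at most $\eps$. Then
\[
 |B_\eps|\lesssim\eps^{d/2}|\log\eps|^m .
\]
For some $l^0$ and $k_0$ the reverse inequality holds as well.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{form} and Theorem~\ref{family} we have $2\alpha\le N-1-\dim W\le d$. So (i) and (ii) follow once we show that $\alpha\ge d/2$.

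\emph{The basic estimate.} Fix a cell of Lemma~\ref{cells} and a large constant $c_0$. Call a level $t\in(c_0,\max\rho_e)$ \emph{separating} if no $\rho_e$ lies in $[t/c_0,c_0t]$. Then $T_t$ is a trap. Indeed, it contains no lead. If it had exactly one edge $e$ at an inner vertex $v$, then $|f_v|$ and all the other $|p_{ve'}|$ would be at most $2t/c_0$. This is incompatible with $r_e>c_0t$ and $|K_v|\le\eta$.

The separating levels have measure at least $|\log\delta|-\mathcal{O}(1)$ with respect to $\dd t/t$. Fix an edge with the largest $\rho_e$. The components of the traps $T_t$ which contain it form a chain $T^1\subset\dots\subset T^J$, and $\gamma$ is additive over components. If $(*)$ holds, Lemma~\ref{order} and (\ref{net}) give
\begin{equation}\label{cellbound}
 I\lesssim\delta^d\prod_v\log(2+1/\beta_v)\lessapprox\delta^d .
\end{equation}
If this is true for all cells, then $|\{Q\ge\delta^{-2}\}|\lessapprox\delta^{d+2}$, and $\alpha\ge d/2$.

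\emph{The case $d\ge2$.} Suppose that $(*)$ fails for $T^j$ and $C$, and let $v$ be the vertex of $C$ outside $\partial T^j$. As a shortest cycle with at least three vertices, $C$ has no chords. So $T^j\setminus C$ is nonempty and its boundary is $\{v\}$. It contains no circuit, because $\kappa\ge2$. Its other inner vertices have degree at least three in it, so it is a single pendant edge at $v$.

The earlier members of the chain then equal $C$ or $T^j$. Split $v$. The modified traps are connected and have at least $d$ boundary vertices. They satisfy $(*)$: by the argument just given, a failure would produce a member of the original chain whose only cycle differs from $C$. So (\ref{cellbound}) holds in this case too.

\emph{The case $d=1$.} It suffices to show that $Q\in L^p(\mathbb{T}^N)$ for $1<p<3/2$ and every graph without loops.

We may suppose that there is only one lead. Indeed, keep a lead at a vertex $u$ and replace another lead by a pendant edge of phase $\phi$. By Lemma~\ref{generic}, for almost every $\theta$ the new matrix $G$ has no pole at real $\phi$. It has none for $\im\phi>0$ either, since a null vector would vanish at the vertex of the new edge and so be a null vector for all $\phi$. It is periodic in $\phi$ and tends to the old $G$ as $\phi\to i\infty$. So the old $G\delta_u$ is the mean of the new one over $\phi$, and Jensen's inequality applies to $\|G\delta_u\|^{2p}$. We repeat this for the remaining leads.

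For graphs with one lead we use induction on $N$. Without traps $W$ is empty and $Q$ is bounded. By the cases already treated, we may suppose that $d=1$ and that $(*)$ fails for a connected trap $T$. Then $\partial T=\{s\}$, and all edges of $T$ at $s$ lead to the same vertex $v$. Put $E=T$ if $T\ne\cL$. Otherwise let $E$ consist of the edges not containing $s$. In both cases $E$ meets the rest of the graph in at most one vertex.

Suppose that $|E|\ge2$. Let $\Gamma'$ be $E$ with a lead at that vertex, and let $\Gamma''$ be $\Gamma$ with $E$ replaced by a pendant edge. Both have fewer finite edges than $\Gamma$. A vertex of degree two created in this way can be erased, which changes $1+Q$ by a bounded factor. By (\ref{one}),
\[
 Q(\theta',\theta'')\lesssim Q'(\theta')\,Q''(\theta'',\omega'(\theta')).
\]
Along the line $\theta'+k(1,\dots,1)$ we have $\dd\omega'=Q'\dd k$. By (\ref{BW}), $\int_0^1Q'\dd k\lesssim1$ and $\sup_{[0,1]}(Q')^{p-1}\lesssim\int_{-2}^3(Q')^p\dd k$. Integrating first along such segments, we get for every $\pi$-periodic $\chi\ge0$
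\[
 \int\chi(\omega')\,(Q')^p\,\dd\theta'\lesssim\int_0^\pi\chi(\omega)\,\dd\omega\int(Q')^p\,\dd\theta' .
\]
Hence $\|Q\|_p\lesssim\|Q'\|_p\|Q''\|_p<\infty$.

If $E$ is empty, we are in the situation of Sec.~\ref{parallel}, and (\ref{mand}) applies. If $|E|=1$, then $E$ is a pendant edge at $v$. Split $v$, and orient two edges of $T^1$ at $s$ in opposite ways. Then $\gamma\ge1$ at all separating levels, and (\ref{cellbound}) holds. This completes the proof of (i) and (ii).

\emph{Proof of (iii).} Let $\Omega_\eps$ be the set of pairs $(k,l)$, with $k$ in a small fixed real neighbourhood of $k_0$ and $l\in B$, for which $Q(kl+\theta^0)\ge1/\eps$. Integration over $l$ and (i) give $|\Omega_\eps|\lesssim\eps^{1+d/2}|\log\eps|^m$. If $l$ has a pole of width in $(\eps/2,\eps]$, then by (\ref{BW}) its section of $\Omega_{c\eps}$ has length $\gtrsim\eps$. So these $l$ have measure $\lesssim\eps^{d/2}|\log\eps|^m$. Sum over dyadic ranges of widths. The lengths with a real pole have measure zero by (ii).

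For the converse, apply \cite{CLR} to the part of $\{Q\ge1/\eps\}$ in a ball of the torus. Its measure is either of the full order $\eps^{1+d/2}|\log\eps|^m$ or of smaller order. By compactness there is a point $\theta^*$ such that the order is full in every ball centred at it. By (\ref{QF}), $\theta^*\in W$. Choose $k_0=1$ and $l^0$ with $l^0+\theta^0=\theta^*$ on the torus. Then $|\Omega_\eps|$ has the full order. By (\ref{BW}), the section over $l$ has length $\mathcal{O}(\eps)$ and is empty unless $l\in B_{c\eps}$. This gives the lower bound.
\end{proof}

The number $d(G)$ of \cite{CT} is defined as in (ii), using the part of $W$ where the eigenfunction is unique. The manifold of Theorem~\ref{family} lies in that part near a regular point, so $d(G)=d$.

\subsection{Absence of the logarithm}

\begin{theorem}\label{pure}
Suppose that $\Gamma$ has no multiple edges. If no extremal trap is properly contained in another, then $m=0$, that is, $\cN(\eps)\sim A\eps^{d/2}$. If $\Gamma$ has no leaves, this condition is also necessary.
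\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{nested}. For sufficiency, discard the cells for which $I$ is smaller than $\delta^d$ divided by the number of cells. The others satisfy $I\gtrapprox\delta^d$. We show that their parameters are determined up to factors $\approx1$ and finitely many choices.

\emph{The amplitudes.} Both parts of Lemma~\ref{order} apply to the chain of a remaining cell. Also $\gamma(T_t)\ge1/2$ for $\min\rho_e<t<\max\rho_e$, since $\Gamma$ is connected. By (\ref{net}), $\min\rho_e\approx1$ and $\max\rho_e\approx1/\delta$. Moreover, apart from a set of measure $\mathcal{O}(\log|\log\delta|)$ with respect to $\dd t/t$, the levels in between are separating and satisfy $\gamma(T_t)=d$. At these levels $T_t$ is connected and of one of the two types named in the lemma.

If only the first type occurs, all these $T_t$ coincide by our assumption. If the second type occurs, then $T^1$ is extremal and the first is excluded. Suppose that some of these $T_t$ differ from $T^1$. The smallest of them contains an edge $sx$ with $s$ on the cycle $T^1$ and $x$ off it. Order the cycle along two monotone arcs with top $s$, and put $x$ above $s$. Then $\gamma(T^1)=d$, while $\gamma(T_t)\ge d+1/2$ for the larger traps of this type. By (\ref{net}), their levels also have measure $\mathcal{O}(\log|\log\delta|)$. In either case there is an extremal trap $T$ with
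\[
 \rho_e\approx1/\delta\quad(e\in T),\qquad\rho_e\approx1\quad(e\notin T).
\]
Hence (\ref{net}) gives $I\lessapprox\delta^d$ for every ordering with $\gamma(T)=d$.

\emph{Orderings adapted to a vertex.} Given $v\in\cV$, we claim that there is such an ordering in which both sides of $v$ are nonempty, and $v$ is passing if $v\in\partial T$. If $v\notin\partial T$ has four edges, divided into two pairs, we can also arrange that the edges of one pair lie on opposite sides.

If $T$ is a cycle, order it along two monotone arcs with top and bottom different from $v$. If $v\notin\cV(T)$, we place it last, between any two prescribed neighbours.

Now let $|\partial T|=d$. By assumption, every cycle in $T$ has at least $d+2$ vertices. If $v\in\cV(T)\setminus\partial T$, leave $v$ along two edges (one of the pairs, if pairs are given) and continue in $T$, on each side, to the first vertex outside $\partial T$. We get either a path, or a shortest cycle of $T$ which contains all of $\partial T$. In the latter case the other edges at $v$ end off this cycle, hence outside $\partial T$. We then get a path by exchanging one of the two edges for a third, or by taking the other pair. Order this path monotonically.

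Next, extend any vertex of $\partial T$ not yet placed in both directions in $T$, up to vertices which are already placed or lie outside $\partial T$. The result is a path, since a cycle formed in this way would have at most $d+1$ vertices. Insert it monotonically and repeat. All of $\partial T$ becomes passing, which proves the claim.

\emph{The other parameters.} In an adapted ordering, Lemma~\ref{vertex}(b) improves (\ref{net}) by the square root of $\min(\varphi_v,P_v^{\min})/\rho_v^{\min}$. So $\varphi_v\approx\rho_v^{\min}$ and $P_{ve}\approx\rho_e$ for all $v$ and $e$. It remains to show that $\beta_v\approx1$. For this it suffices to improve one of the two Schur bounds (\ref{schur}) by a factor $\lessapprox(\beta_v+\eta)^{1/3}$.

If $v\in\partial T$, the side with the smallest $P_{ve}$ also contains an edge of $T$. If $v\notin\partial T$, all $P_{ve}\approx\rho_v^{\min}$, and for degree at least five one side has three or more edges. In both cases Lemma~\ref{sums}, applied to that side, gives a factor $\lessapprox\beta_v$. For $v\notin\partial T$ of degree three or four, we use respectively
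\[
 2p_1p_2p_3\sum p_j^{-1}=K_v^2-\sum p_j^2,\qquad
 p_1p_2p_3p_4\sum p_j^{-1}=\prod_{j=2}^4(p_1+p_j)-p_1^2K_v .
\]
The first identity gives $\beta_v\approx1$ at once. By the second, the cell splits into three parts, in each of which the edges form two pairs with $|p_i+p_j|\lessapprox(\beta_v+\eta)^{1/3}\rho_v^{\min}$. For each part choose an ordering which separates one of the pairs. Integrate over a side with at least two edges. The member of the pair on that side supplies the required factor, and another edge takes care of the condition $|K_v|\le\eta$.

\emph{Conclusion.} Each parameter of a remaining cell can take only $\mathcal{O}(\log|\log\delta|)$ values, and $\log(2+1/\beta_v)\lesssim\log|\log\delta|$. By Lemma~\ref{cells} and the first inequality in (\ref{cellbound}),
\[
 |\{Q\ge\delta^{-2}\}|\lesssim\delta^{d+2}(\log|\log\delta|)^{c}
\]
for some $c$. In view of Theorem~\ref{main}(i), this forces $m=0$.
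\end{proof}

As an illustration, take the tetrahedron with leads at distinct vertices, which was studied numerically in \cite{GSS}. With one lead, the only extremal trap is the whole compact part, and $\cN(\eps)\sim A\eps^{1/2}$. With three or four leads, the extremal traps are the triangles, and $\cN(\eps)\sim A\eps$. With two leads, both the triangles and the whole compact part are extremal, so $\cN(\eps)\sim A\eps|\log\eps|^m$ with $m\ge1$.

\end{document}
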